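\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theor}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorA}{Theorem A}
\newtheorem*{theorB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb R}
\newcommand{\cg}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\J}{\mathbb J}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\subjclass[2020]{Primary 42B20, 43A80; Secondary 42B25, 22E30}
\keywords{Rough singular integrals, multilinear operators, homogeneous groups, Carnot groups}

\title[Rough multilinear singular integrals]{Rough multilinear singular integrals in homogeneous groups}
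\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multilinear singular integrals with rough homogeneous kernels are shown to be bounded in every homogeneous group, in particular in the Heisenberg group and in all Carnot groups. Kernels of class $L\log L$ are treated in the Banach range, and the exact ranges of strong and weak type are found for kernels of class $L^q$. Estimates with multiple weights follow.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Calder\'on and Zygmund \cite{CZ} asserts that
\begin{equation}\label{classical}
\left\|\pv\int_{\re^n}\frac{\Omega(y/|y|)}{|y|^n}\,h(\cdot+y)\,dy\right\|_{p}\le C\,\|h\|_p,\qquad 1<p<\infty,
\end{equation}
whenever $\Omega$ belongs to $L\log L$ of the unit sphere and has integral zero. No smoothness of $\Omega$ is needed. The weak type $(1,1)$ inequality was proved in the plane by Christ and Rubio de Francia \cite{CR} (see also Hofmann \cite{Hof}) and in all dimensions by Seeger \cite{See}. Both results remain true when $\re^n$ is replaced by a homogeneous group $\cg$. Tao \cite{Tao} deduced the weak type inequality from $L^2$ boundedness, using iterated $TT^*$ arguments in place of the Fourier transform, and Sato \cite{Sato} proved the $L^p$ bounds.

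The multilinear counterpart of the operator in \eqref{classical} is
\begin{equation}\label{defT}
T_\Omega(\vec f\,)(x)=\pv\int_{\cg^m}\frac{\Omega(\vec y\,')}{|\vec y\,|^{mQ}}\prod_{i=1}^m f_i(xy_i)\,d\vec y,
\end{equation}
where $Q$ is the homogeneous dimension of $\cg$ (see Section~\ref{secc:groups} for the notation). In $\re^n$ it goes back to Coifman and Meyer \cite{CM}. Grafakos, He and Honz\'ik \cite{GHH} proved its boundedness for $m=2$ and bounded $\Omega$, the case $m>2$ was treated in \cite{GHHP}, and Dosidis and Slav\'ikov\'a \cite{DS} found the optimal open range of exponents for $\Omega\in L^q$. For logarithmic conditions on $\Omega$ and for endpoint questions see \cite{BS,DX,Cen,Hon}; for sparse and weighted bounds see \cite{Bar,Park,CDY}.

The Euclidean theory rests on commutative Fourier analysis. It uses wavelet expansions of the multiplier \cite{GHH} or Fourier series of the inputs \cite{BS}, together with the fact that frequencies add when functions are multiplied. These tools are missing in a nonabelian group. Regular kernels can be handled there by the theory in \cite{GLMY}, but it has remained open whether the theorems of Tao and Sato have multilinear versions. To our knowledge this is so even for the bound $L^2\times L^2\to L^1$ in the Heisenberg group with $\Omega$ bounded.

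\bigskip

Our purpose is to settle this problem in all homogeneous groups. We start from the idea that Moen and Naibo \cite{MN} used for multilinear Poincar\'e inequalities in Carnot groups: write a linear representation formula in the product group $\cg^m$, apply it to $f_1\otimes\cdots\otimes f_m$, and restrict to the diagonal. The function $T_\Omega(\vec f\,)$ is the restriction to the diagonal of Tao's operator in $\cg^m$ acting on this tensor product. Since the diagonal is a null set, norm inequalities in $\cg^m$ cannot be restricted to it, but the formula that represents each scale of the operator as an average of dilates can. We then remove $m-1$ of the factors by Plancherel's theorem in a radial variable. What is left is an average of linear operators in $\cg$ twisted by the characters $t^{i\lambda}$ of the dilation group, and the main work is to estimate them uniformly in $\lambda$.

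\bigskip

Section~\ref{sec:results} collects the facts we need about homogeneous groups and states the main results, with remarks and an example. Section~\ref{sec:proofs} contains the proofs, which are based on a linear estimate (Theorem~\ref{linear}) and its multilinear consequences (Corollaries~\ref{atoms}, \ref{smoothing} and \ref{testing}). Section~\ref{sec:weights} gives an application to weighted inequalities.

\section{Main Results}\label{sec:results}

The setting is described in Section~\ref{secc:groups} and the theorems are stated in Section~\ref{secc:main}.

\subsection{Homogeneous groups}\label{secc:groups}

Our reference is \cite{FS}. A homogeneous group $\cg$ is a simply connected nilpotent Lie group, identified with $\re^n$ by exponential coordinates, for which the dilations
\[
\delta_tx=(t^{d_1}x_1,\dots,t^{d_n}x_n),\qquad 1\le d_1\le\dots\le d_n,
\]
are automorphisms. Lebesgue measure is a bi-invariant Haar measure, and $Q=d_1+\dots+d_n$. We fix a symmetric subadditive homogeneous norm $|\cdot|$ (see \cite{HS}). Balls $B(x,r)$ refer to the metric $d(x,y)=|x^{-1}y|$. The Euclidean norm is written $|\cdot|_e$. On bounded sets,
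\begin{equation}\label{norms}
|x|_e\lesssim|x|\lesssim|x|_e^{1/d_n}.
\end{equation}

Let $X_l$ be the left-invariant vector field that equals $\partial_l$ at the origin. We have $\partial_l=X_l+\sum_{d_k>d_l}p_{lk}X_k$, where $p_{lk}$ is a homogeneous polynomial of degree $d_k-d_l$. Consequently
\begin{equation}\label{euler}
\frac{d}{d\tau}\Big|_{\tau=0}g(\delta_{e^\tau}y)=\sum_{l=1}^n\pi_l(y)\,X_lg(y),
\end{equation}
where $\pi_l$ is a homogeneous polynomial of degree $d_l$ and $\pi_l(y)-d_ly_l$ depends only on $y_1,\dots,y_{l-1}$. In particular, $(\pi_1,\dots,\pi_n)$ is a diffeomorphism of $\re^n$ with constant Jacobian.

We use the dyadic cubes of Christ, with generations repeated if necessary so that the ratio of consecutive scales is $2$.

\begin{theorA}[{\cite[Theorem 11]{Chr}}]
There are $\ep_0>0$ and partitions $\D_j$, $j\in\mathbb Z$, of $\cg$ up to null sets, with $\D_j$ finer than $\D_{j+1}$, such that every $I\in\D_j$ has diameter at most $2^j$, contains a ball of radius comparable to $2^j$, and satisfies
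\[
|\{x\in I:\ d(x,I^c)\le t2^j\}|\lesssim t^{\ep_0}|I|,\qquad t>0.
\]
\end{theorA}

A cube $I$ always carries its generation $j(I)$. We set $\ell(I)=2^{j(I)}$, fix a point $c_I\in I$, and put $I^*=B(c_I,3\ell(I))$. The conditional expectation with respect to $\D_j$ is $\E_j$. A family $\mathcal S$ of cubes is sparse if there are disjoint sets $E_P\subset P$, $P\in\mathcal S$, with $|E_P|\ge|P|/2$. We write $\av{f}{t,B}=(|B|^{-1}\int_B|f|^t)^{1/t}$, with the usual meaning if $t=\infty$, and $M$ is the uncentered Hardy--Littlewood maximal operator.

The product $\cg^m$ is a homogeneous group of homogeneous dimension $mQ$. For $\vec y\in\cg^m$ let $|\vec y\,|$ be the diameter of the set $\{0,y_1,\dots,y_m\}$, and let $\vec y\,'=\delta_{1/|\vec y\,|}\vec y$. The sphere $\Sigma=\{|\vec y\,|=1\}$ carries the measure $\sigma$ given by polar coordinates. If $\Omega\in L^1(\Sigma)$ has integral zero, then \eqref{defT} is defined everywhere for $f_i\in C_c^\infty(\cg)$. The choice of the gauge $|\vec y\,|$ is only a convenience. Another one gives the same classes of kernels $K(\vec y\,)=\Omega(\vec y\,')|\vec y\,|^{-mQ}$, and changes the principal value by a multiple of $f_1\cdots f_m$.

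\subsection{Main results}\label{secc:main}

Throughout, $\cg$ is any homogeneous group, $m\ge2$, and
\[
1\le p_1,\dots,p_m\le\infty,\qquad \frac1p=\frac1{p_1}+\dots+\frac1{p_m}>0.
\]
Bounds for $T_\Omega$ are understood as inequalities for $f_1,\dots,f_m\in C_c^\infty(\cg)$.

\begin{theor}[Kernels of class $L\log L$]\label{LlogL}
Let $\Omega\in L\log L(\Sigma)$ have integral zero. If $p\ge1$ and all $p_i>1$, then
\[
\|T_\Omega(\vec f\,)\|_p\le C\,\|\Omega\|_{L\log L}\prod_{i=1}^m\|f_i\|_{p_i}.
\]
If one $p_i$ equals $1$ and the others are infinite, the same holds with the quasi-norm of $L^{1,\infty}$ on the left.
\end{theor}

More integrability of $\Omega$ allows exponents $p<1$, in a range that does not depend on the group.

\begin{theor}[Exact ranges for kernels of class $L^q$]\label{Lq}
Let $1<q<\infty$ and
\[
\gamma=\sum_{i=1}^m\Big(\frac1{p_i}-\frac1{q'}\Big)_+.
\]
Then $T_\Omega$ maps $L^{p_1}\times\dots\times L^{p_m}$ to $L^p$ for every $\Omega\in L^q(\Sigma)$ with integral zero if and only if $\gamma<1/q$. It maps this product to $L^{p,\infty}$ for every such $\Omega$ if and only if $\gamma\le1/q$. In both cases its norm is at most $C\|\Omega\|_q$.
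\end{theor}

The bounds with $p<1$ come from the following inequality.

\begin{theor}[Sparse bounds]\label{sparse}
Let $1<q<\infty$, let $\Omega\in L^q(\Sigma)$ have integral zero, and let $1\le q_0,\dots,q_m<\infty$ satisfy
\begin{equation}\label{range}
\sum_{i=0}^m\Big(\frac1{q_i}-\frac1{q'}\Big)_+\le\frac1q.
\end{equation}
Then, for every bounded $f_0$ with compact support,
\[
\left|\int_\cg T_\Omega(\vec f\,)f_0\,dx\right|\le C\,\|\Omega\|_q\sup_{\mathcal S\text{ sparse}}\ \sum_{P\in\mathcal S}|P|\prod_{i=0}^m\av{f_i}{q_i,P^*}.
\]
\end{theor}

\begin{remark}
The statements include $\re^n$, but the novelty we claim concerns nonabelian groups. By Theorem~\ref{Lq}, a bounded $\Omega$ gives strong type when all $p_i>1$, and weak type when exactly one $p_i$ equals $1$. Weak type at the remaining endpoints can fail already in the Euclidean case \cite{Hon}.
\end{remark}

\begin{remark}\label{necessity}
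We show here that the conditions in Theorem~\ref{Lq} are necessary. The example is modeled on the Euclidean ones in \cite{GHHP,DS}.

The value $T_\Omega(\vec f\,)(x)$ depends continuously on $\Omega\in L^q$. By Fatou's lemma and Baire's theorem, boundedness for every $\Omega$ therefore implies the bound $C\|\Omega\|_q$ for the norm. It is enough to disprove this bound.

Suppose that $\gamma\ge1/q$. Let $J=\{i:p_i<q'\}$, $k=\#J\ge1$, fix $i_0\in J$, and let $R$ be large. On the part of $\Sigma$ where the first coordinate of $\theta_{i_0}$ is positive, put
\[
\Omega(\vec\theta\,)=\Big(R^{-1}+\max_{i,l\in J}d(\theta_i,\theta_l)\Big)^{-Q(k-1)/q}.
\]
On the rest of $\Sigma$ let $\Omega$ be the constant that makes the integral zero. The set where the maximum is at most $t$ has measure $O(t^{Q(k-1)})$, so $\|\Omega\|_q\lesssim(\log R)^{1/q}$. For $i\in J$ let $f_i\ge0$ be a fixed bump function supported in $B(0,1)$. For $i\notin J$ take $f_i\ge0$ with $f_i(z)\ge|z|^{-Q/p_i}$ for $1\le|z|\le R$ and $\|f_i\|_{p_i}\lesssim(\log R)^{1/p_i}$.

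Consider $x$ with $-x_1\ge c|x|^{d_1}$ and $C\le|x|\le R$, where $c$ is small and $C$ is large. The first coordinate is additive under the group law, so the integrand in \eqref{defT} is nonnegative. Keeping only the region where $|x|/2\le|xy_i|\le|x|$ for $i\notin J$, we get
\[
T_\Omega(\vec f\,)(x)\gtrsim|x|^{-mQ+Q(k-1)/q}\prod_{i\notin J}|x|^{Q-Q/p_i}=|x|^{-Q/p+Q(\gamma-1/q)}.
\]
If $\gamma>1/q$, the $L^{p,\infty}$ quasi-norm grows at least like a positive power of $R$, and weak type fails. If $\gamma=1/q$, the $L^p$ quasi-norm is $\gtrsim(\log R)^{1/p}$. Strong type then fails because $\sum_{i\in J}1/p_i=1/q+k/q'>1/q$.
\end{remark}

To illustrate the results, let $\cg=\mathbb H^N$ be the Heisenberg group, with points $z=(x,y,s)$, Kor\'anyi norm $|z|$ and $Q=2N+2$. For any bounded measurable $\omega$ on $\re$ set
\[
T(f,g)(\zeta)=\pv\iint\frac{\omega(s/s')\,\sgn s}{(|z|+|z'|)^{2Q}}\,f(\zeta z)\,g(\zeta z')\,dz\,dz'.
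\]
The kernel is odd and homogeneous of degree $-2Q$. Theorem~\ref{Lq} gives, for instance,
\[
\|T(f,g)\|_1\lesssim\|f\|_2\|g\|_2,\qquad \|T(f,g)\|_{L^{2/3,\infty}}\lesssim\|f\|_1\|g\|_2.
\]

\section{Proofs of Theorem~\ref{LlogL}, Theorem~\ref{Lq}, and Theorem~\ref{sparse}}\label{sec:proofs}

We prove the linear estimate first, then its three corollaries, and then the main theorems. The letter $\ep$ denotes positive constants that may change from line to line. Like the implicit constants, they depend only on $\cg$, $m$, the exponents and some fixed cutoff functions. Given an integer $s\ge1$ and a cube $I$, we write
\[
r_I=2^s\ell(I),\qquad B_I=B(c_I,6r_I).
\]

\subsection{Twisted dilation averages in homogeneous groups}

Fix nonnegative functions $\psi_1\in C_c^\infty((-2,-1))$ and $\chi\in C_c^\infty(B(0,5/2))$, with $\chi(y)=1$ for $|y|\le2$. For $\lambda\in\re$, $a\in\cg$ and $r>0$ define
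\[
\Pi^\lambda_{a,r}h(y)=\chi(y)\int_\re\psi_1(\tau)e^{i\lambda\tau}h(a\,\delta_{re^\tau}y)\,d\tau.
\]

\begin{theor}\label{linear}
Let $s\ge1$ and let $\I$ be a finite family of disjoint cubes. There is $\I'\subset\I$ with $\sum_{I\in\I\setminus\I'}|I|\lesssim2^{-\ep s}\sum_{I\in\I}|I|$ such that
\[
\sum_{I\in\I'}|I|\,\big\|\Pi^\lambda_{a_I,r_I}h-\Pi^\lambda_{c_I,r_I}h\big\|_2^2\lesssim2^{-\ep s}\|h\|_2^2
\]
for all $h\in L^2(\cg)$, all points $a_I\in I$ and all $\lambda\in\re$. Neither $\I'$ nor the constants depend on $\lambda$.
\end{theor}

For $\lambda=0$ this is a version of the main estimate of Tao \cite{Tao}. From that paper we take the iteration of $TT^*$ and the integration by parts in the dilation parameters, governed by a normalized determinant. Uniformity in $\lambda$ comes from treating $\lambda$ as the frequency of one more coordinate, of degree zero.

We may assume that $s$ is large, since otherwise $\I'=\emptyset$ works. At the cost of a factor $s$, we may also assume that all generations $j(I)$ are congruent modulo $s$. Then
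\begin{equation}\label{separated}
r_I<r_J\quad\text{implies}\quad r_I\le\ell(J).
\end{equation}
Set
\[
\eta=2^{-s/(2n+3)},\quad H=\eta^{-1/(4n+12)},\quad w_I=|I|\,r_I^{-Q},\quad y_I(x)=\delta_{1/r_I}(c_I^{-1}x).
\]
Put $d_0=0$, $\pi_0=1$ and $\pi=(\pi_0,\dots,\pi_n)$. For $\xi\in\re^{n+1}\setminus\{0\}$ let $\delta_r\xi=(r^{d_l}\xi_l)_{l=0}^n$. We say that $I$ is \emph{tangent at} $(x,\xi)$ if
\[
|y_I(x)|\le6\qquad\text{and}\qquad|\delta_{r_I}\xi\cdot\pi(y_I(x))|\le\eta\,|\delta_{r_I}\xi|_e.
\]

\begin{lemma}\label{selection}
There is $\I'\subset\I$ with $\sum_{\I\setminus\I'}|I|\lesssim\eta\sum_\I|I|$ such that, for all $x$ and $\xi\ne0$,
\begin{equation}\label{overlap}
\sum_{I\in\I'}w_I\one_{B_I}(x)\lesssim H,\qquad\sum_{\substack{I\in\I'\\ I\text{ tangent at }(x,\xi)}}w_I\lesssim\eta H.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z\subset\{|y|\le6\}$, let $Z^t$ be its Euclidean $t$-neighborhood, and suppose $|Z^\eta|\le\mu$. If $y_J(x)$ lies in a fixed bounded set, then moving $x$ or $c_J$ a distance $O(\ell(J))$ changes $y_J(x)$ by $O(2^{-s})$ in Euclidean norm. This is much less than $\eta$. Since the cubes are disjoint, comparing volumes gives, for all $x$, $r$ and $J$,
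\begin{gather}
\sum\{w_I:\ r_I=r,\ y_I(x)\in Z^{\eta/2}\}\le\mu,\label{onescale}\\
w_J\sum\{|I|:\ r_I<r_J,\ y_J(c_I)\in Z^{\eta/2}\}\le\mu|J|.\label{packing}
\end{gather}

Discard $I$ if
\[
\nu(I):=\sum\{w_J:\ r_J>r_I,\ y_J(c_I)\in Z^{\eta/4}\}>\mu H.
\]
Let $k=(4n+12)(n+1)$. We may assume $H\ge2k$. For a discarded $I$, consider the tuples $J_1,\dots,J_k$ of cubes counted in $\nu(I)$ with $r_{J_1}<\dots<r_{J_k}$. By \eqref{onescale}, the sum of $w_{J_1}\cdots w_{J_k}$ over these tuples is at least $(\mu H/2)^k/k!$. By \eqref{separated}, each tuple satisfies $d(c_I,c_{J_i})\lesssim r_{J_i}\le\ell(J_{i+1})$, and hence $y_{J_{i+1}}(c_{J_i})\in Z^{\eta/2}$. We sum $|I|w_{J_1}\cdots w_{J_k}$ successively in $I,J_1,\dots,J_{k-1}$, using \eqref{packing} each time. This gives
\[
\sum_{I\text{ discarded}}|I|\le k!\,(2/H)^k\sum_{J\in\I}|J|\lesssim\eta^{n+1}\sum_{J\in\I}|J|.
\]
Given $x$, let $I$ have the least $r_I$ among the remaining cubes with $y_I(x)\in Z$, if there are any. Every $J$ with $r_J>r_I$ and $y_J(x)\in Z$ is counted in $\nu(I)$, because $d(x,c_I)\le6\ell(J)$. So the remaining cubes satisfy
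\begin{equation}\label{remaining}
\sum\{w_J:\ y_J(x)\in Z\}\le\mu+\mu H\qquad\text{for all }x.
\end{equation}

We apply this to $Z=\{|y|\le6\}$, which gives the first bound in \eqref{overlap}. We also apply it to some of the sets
\[
Z_\omega=\{y:\ |y|\le6,\ |\omega\cdot\pi(y)|\le C_1\eta\},\qquad\omega\in\re^{n+1},\ |\omega|_e=1,
\]
where $C_1$ is a large constant. Each $Z_\omega^\eta$ is either empty or mapped by $(\pi_1,\dots,\pi_n)$ into a bounded piece of a slab of width $O(\eta)$, so we can take $\mu\approx\eta$. We let $\omega$ run through an $\eta$-net of the set of unit eigenvectors of $\delta_2$. This net has $O(\eta^{-n})$ elements. Let $\I'$ consist of the cubes that are never discarded. It has the required size.

Fix $x$ and $\xi$, and split $\xi$ into its components in the eigenspaces of $\delta_2$. Distinct values of $r_I$ differ by a factor of at least $2^s>1/\eta$. Hence, for all but $O(1)$ of these values $r$, one component of $\delta_r\xi$ exceeds all the others by a factor $1/\eta$. Then $\delta_r\xi/|\delta_r\xi|_e$ is within $O(\eta)$ of one of at most $n+1$ points $\omega$ of the net, which depend only on $\xi$. Tangency implies $y_I(x)\in Z_\omega$, and \eqref{remaining} applies. Each of the $O(1)$ exceptional values of $r$ contributes $O(\eta)$, by \eqref{onescale} for $Z_\omega$ with $\omega=\delta_r\xi/|\delta_r\xi|_e$.
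\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
All cubes below belong to the family $\I'$ of Lemma~\ref{selection}. Order them linearly so that $I\le J$ implies $r_I\le r_J$. Let
\[
S_I=|I|^{1/2}\big(\Pi^\lambda_{a_I,r_I}-\Pi^\lambda_{c_I,r_I}\big),\qquad A_I=S_I^*S_I.
\]
We must bound the operator $S=(S_I)_I$ from $L^2$ to $\ell^2(\I';L^2)$.

\medskip
\emph{Step 1: positive majorants.} A change of variables gives
\begin{equation}\label{PiPi}
(\Pi^\lambda_{v,r})^*\Pi^\lambda_{v',r}h(x)=r^{-Q}\int\phi\big(\tau,\delta_{1/r}(v^{-1}x)\big)e^{i\lambda\tau}h\big(v'\delta_{e^\tau}(v^{-1}x)\big)\,d\tau,
\end{equation}
where $\phi(\tau,z)=\int\psi_1(\tau+u)\psi_1(u)e^{-Qu}\chi(\delta_{e^{-u}}z)^2\,du$. This function is smooth, does not depend on $\lambda$, and is supported where $|\tau|\le1$ and $|z|\le1$. For $v,v'\in B(c_I,r_I)$ put
\[
\A_I^{v,v'}h(x)=\one_{\{d(x,v)\le r_I\}}\int_{-1}^1h\big(v'\delta_{e^\tau}(v^{-1}x)\big)\,d\tau.
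\]
Both this operator and its adjoint map the constant $1$ to a function bounded by $C\one_{B_I}$. Join $c_I$ to $a_I$ by the path $v_\theta=c_I\cdot(\theta\,(c_I^{-1}a_I))$, $0\le\theta\le1$, where $\theta$ acts by scalar multiplication. It stays in $B(c_I,r_I)$. Define
\[
\A_I=w_I\sum_{v,v'\in\{a_I,c_I\}}\A_I^{v,v'},\qquad\A_I'=w_I\sum_{v\in\{a_I,c_I\}}\int_0^1\A_I^{v,v_\theta}\,d\theta.
\]
By \eqref{overlap}, the sums $\A=\sum\A_I$ and $\A'=\sum\A'_I$ have norm $O(H)$ on $L^1$, on $L^\infty$, and hence on $L^2$. Moreover,
\begin{equation}\label{twobounds}
|A_IF|\lesssim\A_I|F|,\qquad|A_IF|\lesssim2^{-s}\A_I'\Big(\sum_{l=1}^nr_I^{d_l}|X_lF|\Big),
\end{equation}
the second bound being for $F\in C^1$. The first is clear from \eqref{PiPi}. For the second, pair the terms $v'=a_I$ and $v'=c_I$, which have the same amplitude and opposite signs. Then integrate along the curve $\theta\mapsto v_\theta\delta_{e^\tau}(v^{-1}x)$. The image of this curve under $y_I$ is bounded and has Euclidean speed $O(2^{-s})$, so its velocity is $\sum_lO(2^{-s})r_I^{d_l}X_l$.

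\medskip
\emph{Step 2: ordered products.} Let $\mathbf I=(I_0,\dots,I_n)$ with $I_0\le\dots\le I_n$, write $r_k=r_{I_k}$, and let $h\in C_c^\infty$. By \eqref{PiPi}, the function $F_{\mathbf I}=A_{I_0}\cdots A_{I_n}h$ is $w_{I_0}\cdots w_{I_n}$ times a signed sum, over $v_k,v_k'\in\{a_{I_k},c_{I_k}\}$, of the integrals
\begin{equation}\label{chain}
\int_{\re^{n+1}}\Phi\,U\,d\tau_0\cdots d\tau_n,\qquad\Phi=\prod_{k=0}^n\phi(\tau_k,z_k),\qquad U=e^{i\lambda t_{n+1}}h(x_{n+1}).
\end{equation}
Here $x_0=x$ and
\[
x_{k+1}=v_k'\delta_{e^{\tau_k}}(v_k^{-1}x_k),\qquad z_k=\delta_{1/r_k}(v_k^{-1}x_k),\qquad t_k=\sum_{j<k}\tau_j.
\]
The map $x\mapsto x_k$ is the dilation $\delta_{e^{t_k}}$ followed by a left translation. Let $X_l$ act in the variable $x$. For smooth $g$ and $j<k$, formula \eqref{euler} gives
\begin{equation}\label{derivatives}
X_l[g(x_k)]=e^{d_lt_k}(X_lg)(x_k),\qquad\partial_{\tau_j}[g(x_k)]=\sum_{l=1}^nW_{lj}\,X_l[g(x_k)],
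\end{equation}
where
\[
W_{lj}=e^{-d_lt_j}\pi_l(v_j^{-1}x_j)=r_j^{d_l}\,e^{-d_lt_j}\pi_l(z_j),\qquad0\le l,j\le n.
\]
Since $W_{0j}=1$, setting $X_0U=i\lambda U$ gives the square system
\[
\partial_{\tau_j}U=\sum_{l=0}^nW_{lj}\,X_lU,\qquad0\le j\le n.
\]
Its matrix $W$ does not involve $\lambda$. Let $D=\det W/\prod_{k=0}^nr_k^{d_k}$. If $D\neq0$ and $r\le r_0$, Cramer's rule yields
\begin{equation}\label{cramer}
r^{d_l}X_lU=D^{-1}\sum_{j=0}^n\beta_{lj}\,\partial_{\tau_j}U,
\end{equation}
where $\beta_{lj}$ is the cofactor of $W_{lj}$ multiplied by $r^{d_l}/\prod_kr_k^{d_k}$.

Both $(r_k)$ and $(d_k)$ are nondecreasing, so no permutation of the exponents increases $\prod_kr_k^{d_k}$. Hence $D$ and the $\beta_{lj}$ are polynomials with bounded coefficients in the quantities $e^{-d_lt_j}\pi_l(z_j)$. By \eqref{derivatives}, and because $r\le r_j\le r_k$ for $j<k$, the functions $\Phi$, $D$, $\beta_{lj}$ and their first derivatives along $\partial_{\tau_j}$ and $r^{d_l}X_l$, $l\ge1$, are bounded on the support of $\Phi$.

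Let $0\le\zeta\le1$ be smooth, equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $[-1,1]$. Write $F_{\mathbf I}=F'_{\mathbf I}+F''_{\mathbf I}$, where $F'_{\mathbf I}$ is obtained by inserting $\zeta(D/\eta^{n+1})$ in \eqref{chain}. We differentiate under the integral sign, use \eqref{cramer}, and integrate by parts in the $\tau_j$. The result is
\[
r^{d_l}|X_lF'_{\mathbf I}|\lesssim\eta^{-2n-2}\,\A_{I_0}\cdots\A_{I_n}|h|,\qquad1\le l\le n,\quad r\le r_0.
\]
On the other hand, $|F''_{\mathbf I}|\lesssim\mathcal R_{\mathbf I}|h|$, where $\mathcal R_{\mathbf I}$ is obtained from $\A_{I_0}\cdots\A_{I_n}$ by restricting the integrations to $|D|\le\eta^{n+1}$. Since $2^{-s}\eta^{-2n-2}=\eta$, the bounds \eqref{twobounds} give, for $I\le I_0$,
\begin{equation}\label{domination}
|A_IA_{I_0}\cdots A_{I_n}h|\lesssim\big(\eta\,\A_I'\A_{I_0}\cdots\A_{I_n}+\A_I\mathcal R_{\mathbf I}\big)|h|.
\end{equation}
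By density this holds almost everywhere for every $h\in L^2$.

\medskip
\emph{Step 3: small determinants.} Let $\mathcal R=\sum_{\mathbf I}\mathcal R_{\mathbf I}$. We claim that
\begin{equation}\label{Rbound}
\|\mathcal R\|_{L^2\to L^2}\lesssim\eta^{1/2}H^{n+1}.
\end{equation}
Let $W^{(k)}=(W_{lj})_{0\le l,j\le k}$, so that $\det W^{(0)}=1$. Expansion along the last column gives, for $1\le k\le n$,
\[
\det W^{(k)}=\delta_{r_k}\xi^{(k)}\cdot\pi(z_k),\qquad\xi^{(k)}_k=e^{-d_kt_k}\det W^{(k-1)}.
\]
Both $\xi^{(k)}\in\re^{n+1}$ and $x_k$ depend only on $x$ and on $I_j,v_j,v_j',\tau_j$ with $j<k$. In the domain of integration we have $|z_k|\le1$ and $|z_k-y_{I_k}(x_k)|_e\lesssim2^{-s}$. Thus, if $\xi^{(k)}\ne0$ and $I_k$ is not tangent at $(x_k,\xi^{(k)})$, then
\[
|\det W^{(k)}|\ge\tfrac12\eta\,|\delta_{r_k}\xi^{(k)}|_e\ge c\,\eta\,r_k^{d_k}\,|\det W^{(k-1)}|.
\]
If this holds successively for $k=1,\dots,n$, then $|D|\ge(c\eta)^n>\eta^{n+1}$. So $|D|\le\eta^{n+1}$ forces some $I_k$ to be tangent at $(x_k,\xi^{(k)})$, with $\xi^{(k)}\ne0$.

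To estimate $\mathcal R1(x)$, fix this $k$, and sum and integrate over the variables of index $n$, then $n-1$, and so on. By \eqref{overlap}, the index $k$ contributes $O(\eta H)$ and every other index contributes $O(H)$. Hence $\mathcal R$ has norm $O(\eta H^{n+1})$ on $L^\infty$. It is dominated by $\A^{n+1}$, so it has norm $O(H^{n+1})$ on $L^1$. This proves \eqref{Rbound}.

\medskip
\emph{Step 4: ordered products suffice.} Define $V$ on $\ell^2(\I';L^2)$ by
\[
(Vg)_J=\sum_{J'\ge J}S_JS_{J'}^*g_{J'},
\]
and let $N=n+3$. The $(J,J')$ entry of $V^N$ is the sum of $S_JA_IA_{I_0}\cdots A_{I_n}S_{J'}^*$ over $J\le I\le I_0\le\dots\le I_n\le J'$. The operator $S_J$ is dominated pointwise by $S_J^+=|J|^{1/2}(\Pi^0_{a_J,r_J}+\Pi^0_{c_J,r_J})$, and $\|S^+\|^2\lesssim\|\A\|\lesssim H$ by \eqref{PiPi}. After using \eqref{domination}, all terms are positive and we may drop restrictions on the order. By \eqref{Rbound},
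\[
\|V^N\|\lesssim\|S^+\|^2\,\|\eta\A'\A^{n+1}+\A\mathcal R\|\lesssim\eta^{1/2}H^{n+3}=\eta^{1/4}.
\]

Finally, $V+V^*$ is the sum of $SS^*$ and the diagonal operator $(S_JS_J^*)_J$. Thus $V+V^*\ge SS^*\ge0$, which gives $\|S\|^2\le2\|V\|$ and $\|e^{-tV}\|\le1$ for $t\ge0$. We now argue as in the classical Landau--Kolmogorov inequality. By Taylor's formula, the polynomial $\sum_{k<N}(-tV)^k/k!$ has norm at most $1+t^N\|V^N\|\lesssim1$ for $0\le t\le\eta^{-1/(4N)}$. Its linear coefficient must then satisfy $\|V\|\lesssim\eta^{1/(4N)}$. This proves the theorem.
\end{proof}

\subsection{Restriction to the diagonal}

Fix $\psi\in C_c^\infty((-2,-1))$ with $\psi\ge0$ and $\int\psi=1$, and let $K^0=K\one_{\{1<|\vec y\,|\le2\}}$. By homogeneity, the singular integral with kernel $K$ in the group $\cg^m$ has the representation
\[
\pv\int K(\vec y\,)F(\vec x\vec y\,)\,d\vec y=\sum_{j\in\mathbb Z}\int\psi(\tau)\int K^0(\vec y\,)F(\vec x\,\delta_{2^je^\tau}\vec y\,)\,d\vec y\,d\tau
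\]
for $F\in C_c^\infty(\cg^m)$. As in \cite{MN}, we take $F=f_1\otimes\dots\otimes f_m$ and $\vec x=(x,\dots,x)$. This gives $T_\Omega=\sum_jT_j$, with
\[
T_j(\vec f\,)(x)=\int\psi(\tau)\int K^0(\vec y\,)\prod_{i=1}^mf_i(x\,\delta_{2^je^\tau}y_i)\,d\vec y\,d\tau.
\]
The series converges locally uniformly for $f_i\in C_c^\infty$. Let $\Lambda_j(f_0,\dots,f_m)=\int f_0\,T_j(\vec f\,)$. It suffices to estimate $\Lambda_\J=\sum_{j\in\J}\Lambda_j$ on bounded functions, uniformly over finite sets $\J\subset\mathbb Z$. We fix such a set.

In the variables $x_0=x$ and $x_i=x\,\delta_{2^je^\tau}y_i$, the kernel of $\Lambda_j$ is $K(x_0^{-1}x_1,\dots,x_0^{-1}x_m)$ times a function of the diameter of $\{x_0,\dots,x_m\}$. It vanishes unless this diameter is less than $2^j$. A permutation of the points induces a map of $\cg^m$ that preserves Lebesgue measure and $|\vec y\,|$ and commutes with dilations. Therefore \emph{permuting the arguments of $\Lambda_j$ only replaces $\Omega$ by an equimeasurable function}, and the estimates below hold for every order of the arguments.

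H\"older's inequality gives
\begin{align}
|\Lambda_j(f_0,\dots,f_m)|&\lesssim\|\Omega\|_1\|f_0\|_2\|f_1\|_2\prod_{i\ge2}\|f_i\|_\infty,\label{triv1}\\
|\Lambda_j(f_0,\dots,f_m)|&\lesssim\|\Omega\|_q\int|f_0(x)|\prod_{i\ge1}\av{f_i}{q',B(x,2^j)}\,dx,\qquad1\le q\le\infty.\label{triv2}
\end{align}
An \emph{atom} on a cube $I$ is a function $b_I$ that vanishes outside $I$ and satisfies $\int b_I=0$ and $\|b_I\|_1\le|I|$. In \eqref{triv1}, \eqref{triv2} and the next two corollaries, $\Omega$ need not have integral zero.

\begin{corollary}[Multilinear estimate for atoms]\label{atoms}
Let $1<q<\infty$ and $s\ge1$. Let $b_I$, $I\in\I$, be atoms on disjoint cubes, and let $h_1,\dots,h_m$ be bounded functions with $\av{h_i}{q',B_I}\le1$ for all $i$ and $I\in\I$. Then
\[
\sum_{I\in\I}|\Lambda_{j(I)+s}(b_I,h_1,\dots,h_m)|\lesssim2^{-\ep s}\,\|\Omega\|_q\,\Big|\bigcup_{I\in\I}B_I\Big|.
\]
\end{corollary}

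\begin{proof}
We may assume that $\I$ is finite and $\|\Omega\|_q=1$. Let $Y=\bigcup B_I$, so that $\sum|I|\le|Y|$.

Suppose first that $q=2$. Only the values of $h_i$ on $\bigcup B(c_I,2r_I)$ matter. By the Vitali covering lemma we may therefore assume $\|h_i\|_2^2\lesssim|Y|$. Take $\I'$ from Theorem~\ref{linear}, with $\psi_1(\tau)=\psi(\tau)e^{-\tau Q_1/2}$ and $Q_1=(m-1)Q$. By \eqref{triv2}, the cubes outside $\I'$ contribute $O(2^{-\ep s}|Y|)$.

Let $I\in\I'$, $j=j(I)+s$ and $r=r_I=2^j$. There is $a_I\in I$ with
\[
|\Lambda_j(b_I,\vec h)|\le2|I|\,|T_j(\vec h)(a_I)-T_j(\vec h)(c_I)|.
\]
In the tensor product, move the base point from $a_I$ to $c_I$ in one factor at a time. The difference becomes a sum of $m$ terms. In the $l$th term, write $y=y_l$ and let $z\in\cg^{m-1}$ stand for the other variables. That term is
\[
\int\psi(\tau)\iint K^0(y,z)\,g(\delta_{e^\tau}y)\,G(\delta_{e^\tau}z)\,dy\,dz\,d\tau=\int G(z)\Psi(z)\,dz.
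\]
Here $g(y)=h_l(a_I\delta_ry)-h_l(c_I\delta_ry)$, the function $G$ is a tensor product of functions $h_i(a_I\delta_r\cdot)$ or $h_i(c_I\delta_r\cdot)$, and
\[
\Psi(z)=\int\psi(\tau)e^{-\tau Q_1}\int K^0(y,\delta_{e^{-\tau}}z)\,g(\delta_{e^\tau}y)\,dy\,d\tau.
\]
The function $\Psi$ is supported in $B(0,1)^{m-1}$, where $G$ has $L^2$ norm $O(1)$. So the term is $O(\|\Psi\|_2)$.

Use polar coordinates $z=\delta_{e^u}\theta$, $dz=e^{uQ_1}\,du\,d\theta$, and put $k(y,u,\theta)=e^{uQ_1/2}K^0(y,\delta_{e^u}\theta)$. Then
\[
e^{uQ_1/2}\Psi(\delta_{e^u}\theta)=\iint k(y,u-\tau,\theta)\,\psi_1(\tau)\chi(y)g(\delta_{e^\tau}y)\,d\tau\,dy.
\]
This is a convolution in $u$. Plancherel's theorem in $u$ and the Cauchy--Schwarz inequality in $y$ give
\begin{equation}\label{mellin}
\|\Psi\|_2^2\le\int_\re\rho_l(\lambda)\,\big\|\Pi^\lambda_{a_I,r_I}h_l-\Pi^\lambda_{c_I,r_I}h_l\big\|_2^2\,d\lambda,
\end{equation}
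where
\[
\rho_l(\lambda)=\frac1{2\pi}\iint\Big|\int k(y,u,\theta)e^{i\lambda u}\,du\Big|^2dy\,d\theta,\qquad\int\rho_l=\|K^0\|_2^2\lesssim1.
\]
The density $\rho_l$ does not depend on $I$. We can therefore multiply \eqref{mellin} by $|I|$, sum, and apply Theorem~\ref{linear} for each $\lambda$. The sum is $O(2^{-\ep s}|Y|)$, and the Cauchy--Schwarz inequality in $I$ completes the case $q=2$.

For other $q$, replace the absolute values by fixed unimodular coefficients. Then replace $\Omega$ and $h_i$ by $|\Omega|^{q\zeta}\sgn\Omega$ and $|h_i|^{q'(1-\zeta)}\sgn h_i$, for $0\le\operatorname{Re}\zeta\le1$. The resulting analytic function is $O(|Y|)$ on the lines $\operatorname{Re}\zeta=0$ and $\operatorname{Re}\zeta=1$, by \eqref{triv2}. It is $O(2^{-\ep s}|Y|)$ on $\operatorname{Re}\zeta=1/2$. The three lines theorem gives the claim at $\zeta=1/q$.
\end{proof}

\begin{corollary}[Multilinear smoothing at one scale]\label{smoothing}
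Let $f_0,\dots,f_m$ be bounded, with $f_0,f_1\in L^2$. If $s\ge0$ and $\E_{j-s}f_0=0$, then
\[
|\Lambda_j(f_0,\dots,f_m)|\lesssim2^{-\ep s}\,\|\Omega\|_2\|f_0\|_2\|f_1\|_2\prod_{i\ge2}\|f_i\|_\infty.
\]
\end{corollary}

\begin{proof}
By \eqref{triv1} we may assume $s\ge1$. Let $\|\Omega\|_2=1$ and $|f_i|\le1$ for $i\ge2$. By the Cauchy--Schwarz inequality it suffices to show, for $P\in\D_j$, that
\[
|\Lambda_j(f_0\one_P,f_1,\dots,f_m)|\lesssim2^{-\ep s}|P|\,\av{f_0}{2,P}\,\av{f_1}{2,B(c_P,7\cdot2^j)}.
\]
Normalize both averages to be $1$, and split $P$ into cubes $I\in\D_{j-s}$. Those with $\av{f_0}{1,I}\le t$ contribute $O(t2^{-\ep s}|P|)$, by Corollary~\ref{atoms}. The integral of $|f_0|$ over the other cubes is at most $|P|/t$, so they contribute $O(|P|/t)$ by \eqref{triv2}. Take $t=2^{\ep s/2}$.
\end{proof}

For a cube $P$ define
\[
\Lambda^P(f_0,\dots,f_m)=\sum_{j\in\J,\ j\le j(P)}\Lambda_j(f_0\one_P,f_1,\dots,f_m).
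\]
This depends only on the values of the functions on $P^*$.

\begin{corollary}[Local estimate for bounded functions]\label{testing}
If $\Omega\in L\log L$ has integral zero, then
\[
|\Lambda^P(f_0,\dots,f_m)|\lesssim\|\Omega\|_{L\log L}\,|P|\prod_{i=0}^m\|f_i\|_\infty.
\]
\end{corollary}

\begin{proof}
We may assume that $\|\Omega\|_{L\log L}=1$, $|f_0|\le\one_P$ and $|f_i|\le\one_{P^*}$. Let $\Delta_k=\E_{k-1}-\E_k$ and $\alpha_k=\sum_i\|\Delta_kf_i\|_2$, so that $\sum_k\alpha_k^2\lesssim|P|$. We show that $\sum_j|\Lambda_j(f_0,\dots,f_m)|\lesssim|P|$. In $\Lambda_j$, split each $f_i$ into its low part $\E_jf_i=\sum_{k>j}\Delta_kf_i$ and its high part $f_i-\E_jf_i=\sum_{k\le j}\Delta_kf_i$.

\medskip
\emph{Terms with at least two high parts.} Given $N\ge1$, write two of the high parts as
\[
(\E_{j-N}-\E_j)f_i+\sum_{s\ge N}\Delta_{j-s}f_i.
\]
For the product of the two first summands use \eqref{triv1} and
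\[
\sum_j\|(\E_{j-N}-\E_j)f_i\|_2^2=N\|f_i\|_2^2.
\]
The rest consists of pairs $\Delta_{j-s}f_i$, $\Delta_{j-s'}f_{i'}$ with $s,s'\ge0$ and $\max(s,s')\ge N$. By Corollary~\ref{smoothing}, each pair contributes $O(2^{-\ep\max(s,s')}\|\Omega\|_2\,\alpha_{j-s}\alpha_{j-s'})$. The total, summed over $j$, is
\[
\lesssim\big(N\|\Omega\|_1+2^{-\ep N}\|\Omega\|_2\big)|P|.
\]
No cancellation of $\Omega$ was used. We apply this bound to $\Omega_1=\Omega\one_{\{|\Omega|\le2\}}$ and $\Omega_\nu=\Omega\one_{\{2^{\nu-1}<|\Omega|\le2^\nu\}}$, $\nu\ge2$, taking $N$ to be a large multiple of $\nu$. The sum over $\nu$ is $O(|P|)$.

\medskip
\emph{Products of low parts.} Let $R_yf(x)=f(xy)$. Given a nonempty set of indices $i$ and points $y_i$ with $|y_i|\le2^j$, put $G_k=\prod_iR_{y_i}\E_kf_i$ for $k\ge j$. Then $G_j=\sum_{k>j}D_k$ in $L^2$, where $D_k=G_{k-1}-G_k$. We claim that
\begin{equation}\label{lowparts}
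\|D_k\|_2\lesssim\alpha_k,\qquad\|R_zD_k-D_k\|_2\lesssim(2^{-k}|z|)^\ep\alpha_k\quad\text{for }|z|\le2^k.
\end{equation}
Indeed, $|D_k|\le\sum_i|R_{y_i}\Delta_kf_i|$, and $\Delta_kf_i$ is constant on the cubes of $\D_{k-1}$. Hence
\[
\sum_{I\in\D_k}|I|\,\|D_k\|_{L^\infty(I^*)}^2\lesssim\alpha_k^2.
\]
Also, $D_k(xz)=D_k(x)$ unless $xy_i$ and $xzy_i$ lie in different cubes of $\D_{k-1}$ for some $i$. By \eqref{norms}, the distance between these points is $|y_i^{-1}zy_i|\lesssim2^k(2^{-k}|z|)^{1/d_n}$. By Theorem A, such $x$ fill a fraction $O((2^{-k}|z|)^\ep)$ of each $I\in\D_k$. This proves \eqref{lowparts}.

\medskip
\emph{Terms with one high part.} By symmetry, suppose it is that of $f_0$. The term is an integral of $\int(f_0-\E_jf_0)G_j\,dx$ against a measure in $\vec y$ of total variation $O(1)$. For $k'\le j<k$, \eqref{lowparts} gives
\[
\Big|\int\Delta_{k'}f_0\,D_k\Big|\le\alpha_{k'}\|D_k-\E_{k'}D_k\|_2\lesssim\alpha_{k'}\sup_{|z|\le2^{k'}}\|R_zD_k-D_k\|_2\lesssim2^{-\ep(k-k')}\alpha_{k'}\alpha_k.
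\]
The sum over all $k'\le j<k$ is $O(|P|)$.

\medskip
\emph{The term with no high part.} Put $u_i=\E_jf_i$, and expand $\int u_0\prod_{i\ge1}R_{y_i}u_i$ using $R_{y_i}u_i=u_i+(R_{y_i}u_i-u_i)$. The product without differences does not depend on $\vec y$, and it disappears because $\int K^0=0$. By \eqref{lowparts}, products with at least two differences are $O\big((\sum_{k>j}2^{\ep(j-k)}\alpha_k)^2\big)$, and the sum of these bounds over $j$ is $O(|P|)$.

A product with one difference has the form $\int(R_yu_i-u_i)\prod_{l\ne i}u_l$. Expand $u_i=\sum_{k>j}D_k$ and $\prod_{l\ne i}u_l=\sum_{k'>j}D'_{k'}$ as above. Since $R_y^*=R_{y^{-1}}$, the difference can be placed on the factor with the larger index. This gives the bound
\[
\sum_{k,k'>j}2^{\ep(j-\max(k,k'))}\alpha_k\alpha_{k'},
\]
whose sum over $j$ is $\lesssim\sum_{k,k'}2^{-\ep|k-k'|}\alpha_k\alpha_{k'}\lesssim|P|$.
\end{proof}

\subsection{Conclusion of the proofs}

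\begin{proof}[Proof of Theorem~\ref{LlogL}]
Let $\|\Omega\|_{L\log L}=1$. As in Christ and Journ\'e \cite{CJ}, we freeze all but two arguments. Fix $f_2,\dots,f_m$ bounded by $1$, and put $L_j(f,h)=\Lambda_j(f,h,f_2,\dots,f_m)$ and $L=\sum_{j\in\J}L_j$.

Let $b_I$ be atoms on disjoint cubes with union $O$, and let $|h|\le\one_E$, where $O$ and $E$ have finite measure. We claim that
\begin{equation}\label{far}
\sum_{s\ge1}\sum_I|L_{j(I)+s}(b_I,h)|\lesssim|O|\log\Big(2+\frac{|E|}{|O|}\Big).
\end{equation}
Call the inner sum $\Theta_s(\Omega)$. For any $\omega\in L^1(\Sigma)$ we have $\Theta_s(\omega)\lesssim\|\omega\|_1|O|$, by \eqref{triv2}. Now let $\omega\in L^2$. The cubes with $|E\cap B_I|\le t|B_I|$ contribute at most $Ct^{1/2}\|\omega\|_2|O|$, again by \eqref{triv2}. For the other cubes, $B_I\subset\{M\one_E>t\}$, so they contribute at most $C2^{-\ep s}\|\omega\|_2|E|/t$ by Corollary~\ref{atoms}. A suitable choice of $t$ gives, for some $\ep_1>0$,
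\[
\Theta_s(\omega)\lesssim2^{-2\ep_1s}\|\omega\|_2(|O|+|E|).
\]
Splitting $\Omega$ at height $2^{\ep_1s}$, we find
\[
\Theta_s(\Omega)\lesssim\min\big\{|O|,\ 2^{-\ep_1s}(|O|+|E|)\big\}+|O|\int_{|\Omega|>2^{\ep_1s}}|\Omega|\,d\sigma.
\]
Summing over $s$ proves \eqref{far}.

Let $A$ be the norm of $L$ on $L^2\times L^2$. It is finite by \eqref{triv1}. Suppose that $|f|\le\one_{E_1}$, $|h|\le\one_{E_2}$ and $\varrho=|E_2|/|E_1|\ge1$. For $k\ge0$, let $O_k$ be the union of the maximal cubes with $\av{f}{1,I}>2^{-k}$. Let $g_k$ be obtained by replacing $f$ with its mean on each of these cubes. Then
\[
g_0=f,\qquad|g_k|\lesssim2^{-k},\qquad\|g_k\|_1\le|E_1|,\qquad|O_k|\le2^k|E_1|.
\]
The difference $g_{k-1}-g_k$ is $C2^{-k}$ times a sum of atoms, bounded by $1$, on the maximal cubes of $O_k$. We use Corollary~\ref{testing} for the scales $j\le j(I)$ and \eqref{far} for the others. This gives
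\[
|L(g_{k-1}-g_k,h)|\lesssim|E_1|\log(2+\varrho).
\]
Also, $|L(g_k,h)|\lesssim A(2^{-k}|E_1||E_2|)^{1/2}$. Given $0<\kappa<1$, we telescope up to an index $k$ with $2^k\approx\varrho/\kappa^2$ and obtain
\[
|L(f,h)|\le(C_\kappa+C\kappa A)\,|E_1|\log^2(2+\varrho).
\]
The same holds with the roles of $f$ and $h$ exchanged. Hence the operator defined by $L$ is of restricted weak type $(t,t)$ for every $1<t<\infty$, with constant $C_t(C_\kappa+\kappa A)$. The Marcinkiewicz theorem gives $A\le C(C_\kappa+\kappa A)$, and a small $\kappa$ yields $A\lesssim1$. By the same theorem, $L$ is bounded on $L^t\times L^{t'}$ for $1<t<\infty$, uniformly in $\J$.

This applies to any two arguments of $\Lambda_\J$. So $\Lambda_\J$ is bounded at every point of the open edges of the simplex $\sum_{i=0}^m1/p_i=1$, where $p_0=p'$. The convex hull of these edges is the simplex without its vertices. Multilinear Riesz--Thorin interpolation proves the first assertion.

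For the second, let $\|f\|_1=1$ and $0<|E|<\infty$. Take the Calder\'on--Zygmund decomposition of $f$ at height $C/|E|$, with $C$ so large that $E'=E\setminus\bigcup I^*$ satisfies $|E'|\ge|E|/2$. Let $|h|\le\one_{E'}$. The good part contributes a bounded amount to $L(f,h)$, by the $L^2$ estimate. For the bad part, the scales $j\le j(I)$ contribute nothing, and the others contribute a bounded amount by \eqref{far}. Thus $|L(f,h)|\lesssim1$. We use this with $h$ in the position of $f_0$ and $f$ in that of the $L^1$ input, which gives the weak type inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparse}]
We follow the stopping time scheme of Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO}; see also \cite{Bar}. Let $\|\Omega\|_q=1$. Decreasing the $q_i$, we may assume that all $q_i\le q'$ and that equality holds in \eqref{range}. Then $(1/q_i)$ is a convex combination of the $m+1$ \emph{vertices} at which one exponent is $1$ and the others are $q'$.

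It suffices to find, for every cube $P$, disjoint cubes $I\subset P$ of total measure at most $|P|/2$ such that
\begin{equation}\label{recursion}
\Big|\Lambda^P(f_0,\dots,f_m)-\sum_I\Lambda^I(f_0,\dots,f_m)\Big|\lesssim|P|\prod_{i=0}^m\av{f_i}{q_i,P^*}.
\end{equation}
Indeed, $\Lambda_\J=\sum_{P\in\D_{\max\J}}\Lambda^P$. Iterating \eqref{recursion} produces a sparse family, and the iteration stops because $\Lambda^I=0$ when $j(I)<\min\J$.

Normalize the averages in \eqref{recursion} to be $1$. Then replace $f_0$ by $f_0\one_P$ and the other $f_i$ by $f_i\one_{P^*}$. For large $C_0$, the bounded open set $O=\bigcup_i\{M(|f_i|^{q_i})>C_0\}$ has measure at most $|P|/2$. Let $\I$ consist of the maximal cubes with $d(I,O^c)\ge4\ell(I)$. They partition $O$ up to a null set, and
\begin{equation}\label{whitney}
4\ell(I)\le d(x,O^c)\le11\ell(I),\qquad x\in I\in\I.
\end{equation}
Those that meet $P$ are contained in $P$, and we use them in \eqref{recursion}. Let $O_j$ be the union of the $I\in\I$ with $j(I)\ge j$. The difference in \eqref{recursion} equals
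\[
\Gamma(f_0,\dots,f_m)=\sum_{j\in\J,\ j\le j(P)}\Lambda_j(f_0\one_{P\setminus O_j},f_1,\dots,f_m).
\]

Let $\mathcal X_t$ be the set of bounded $f$ such that $|f|\le1$ a.e.\ outside $O$ and $\av{f}{t,B}\le1$ for every ball $B$ containing a cube of $\I$. By \eqref{whitney}, $f_i\in C\mathcal X_{q_i}$. We now keep $\I$ fixed and prove that $|\Gamma|\lesssim|P|$ for all $f_i\in\mathcal X_{q_i}$ with the supports described above. Since $|f|^\zeta\sgn f\in\mathcal X_{t/\operatorname{Re}\zeta}$ for $f\in\mathcal X_t$ and $\operatorname{Re}\zeta>0$, the three lines theorem reduces this to the vertices. So let $q_k=1$, and $q_i=q'$ for $i\ne k$.

Write $f_i=g_i+\sum_Ib_{i,I}$, where $g_i$ is obtained by replacing $f_i$ with its mean on each $I\in\I$. Then $|g_i|\lesssim1$, and each $b_{i,I}$ is a bounded multiple of an atom. Corollary~\ref{testing}, applied to $P$ and to each $I\subset P$, gives $|\Gamma(g_0,\dots,g_m)|\lesssim|P|$.

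Replace the $f_i$ by the $g_i$ one at a time, starting with $i=k$. In each of the resulting differences, one argument is $\sum_Ib_{i,I}$ and all the others lie in $C\mathcal X_{q'}$. Expand in $I$ and in $j=j(I)+s$. In such a term the variable $x_0$ is within distance $2^j$ of $I$. By \eqref{whitney} there are three cases.
\begin{itemize}
\item If $s\le-2$, then $d(x_0,O^c)\ge15\cdot2^j$. So $x_0\in O_j$ and the term vanishes.
\item If $|s|\le1$, the term is at most $C|I|$ by \eqref{triv2}.
\item If $s\ge2$, then $d(x_0,O^c)<4\cdot2^j$. So $x_0\notin O_j$ and the cutoff to $O_j^c$ can be removed.
\end{itemize}
In the last case, the cubes that occur meet $P^*$ and have $r_I\le\ell(P)$, so the balls $B_I$ lie in a fixed multiple of $P^*$. By Corollary~\ref{atoms}, the terms with a given $s$ add up to at most $C2^{-\ep s}|P|$. Summing over $s$ proves \eqref{recursion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lq}]
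Necessity was shown in Remark~\ref{necessity}, and the case $p>1$ is contained in Theorem~\ref{LlogL}. Let $p\le1$, $\gamma\le1/q$ and $\|\Omega\|_q=1$. Take $q_0=q'$ and $q_i=\min(p_i,q')$ for $i\ge1$. If $\gamma<1/q$, then all $p_i>1$, and we decrease $q_1,\dots,q_m$ slightly so that $q_i<p_i$. In both cases \eqref{range} holds. Set
\begin{equation}\label{defM}
\M(x)=\sup_{B\ni x}\prod_{i=1}^m\av{f_i}{q_i,B}\le\prod_{i=1}^mM(|f_i|^{q_i})(x)^{1/q_i}.
\end{equation}

Fix $1<t<q$ and $\alpha>0$. Let $E$ be a bounded subset of $\{|T_\Omega(\vec f\,)|>\alpha,\ \M\le\alpha\}$, and apply Theorem~\ref{sparse} with a suitable $f_0$ of modulus $\one_E$. Only cubes for which $P^*$ meets $E$ contribute. Using the disjoint sets $E_P$ and $t'>q_0$, we get
\[
\alpha|E|\lesssim\int(M\one_E)^{1/q_0}\min(\M,\alpha)\,dx\lesssim|E|^{1/t'}\,\|\min(\M,\alpha)\|_t.
\]
It follows that
\begin{equation}\label{distribution}
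|\{|T_\Omega(\vec f\,)|>\alpha\}|\lesssim\alpha^{-t}\int\min(\M,\alpha)^t\,dx.
\end{equation}
Since $p<t$, this implies $\|T_\Omega(\vec f\,)\|_p\lesssim\|\M\|_p$ and $\|T_\Omega(\vec f\,)\|_{L^{p,\infty}}\lesssim\|\M\|_{L^{p,\infty}}$. The theorem follows from \eqref{defM}, the maximal theorem, and H\"older's inequality for strong or weak spaces.
\end{proof}

\section{An application to estimates with multiple weights}\label{sec:weights}

Let $1\le p_1,\dots,p_m<\infty$, let $v_1,\dots,v_m$ be weights on $\cg$, and put $u=v_1\cdots v_m$. The multilinear Muckenhoupt condition of \cite{LOPTT} is
\begin{equation}\label{Ap}
\sup_B\ \av{u}{p,B}\prod_{i=1}^m\av{v_i^{-1}}{p_i',B}<\infty,
\end{equation}
where $B$ runs over all balls. We need the following facts, proved in \cite{LOPTT} for $\re^n$ and in \cite{GLMY} for doubling and reverse doubling metric measure spaces, which include $\cg$.

\begin{theorB}[\cite{LOPTT,GLMY}]
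Assume \eqref{Ap}. Then $u^p\in A_\infty$, and $v_i^{-p_i'}\in A_\infty$ whenever $p_i>1$. If all $p_i>1$, then
\[
\Big\|u(x)\sup_{B\ni x}\prod_{i=1}^m\av{f_i}{1,B}\Big\|_p\lesssim\prod_{i=1}^m\|f_iv_i\|_{p_i}.
\]
\end{theorB}

Theorem~\ref{sparse} then gives the next result. Its strong type part is due to Park \cite{Park} in the Euclidean case.

\begin{theor}\label{weighted}
Let $\Omega\in L^\infty(\Sigma)$ have integral zero, and assume \eqref{Ap}. If all $p_i>1$, then
\[
\left(\int_\cg\big(|T_\Omega(\vec f\,)|\,u\big)^p\,dx\right)^{1/p}\le C\,\|\Omega\|_\infty\prod_{i=1}^m\left(\int_\cg(|f_i|\,v_i)^{p_i}\,dx\right)^{1/p_i}.
\]
If exactly one $p_i$ equals $1$, the same holds with the quasi-norm of $T_\Omega(\vec f\,)$ in $L^{p,\infty}(u^p\,dx)$ on the left.
\end{theor}

\begin{proof}
Let $\|\Omega\|_\infty=1$ and $w=u^p$. Choose $\rho>1$ with $\av{w}{\rho,B}\lesssim\av{w}{1,B}$ for all $B$. Fix $t>\max(1,p)$ and $1/t'<\theta<1$, and define $q_0>1$ by $1/q_0=\theta+(1-\theta)/\rho$. H\"older's inequality gives
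\[
\av{w\one_E}{q_0,B}\lesssim\av{w}{1,B}\Big(\frac{w(E\cap B)}{w(B)}\Big)^\theta.
\]
Let $q_i=1$ if $p_i=1$, and let $q_i=a$ otherwise, where $a>1$ is close to $1$. Condition \eqref{range} holds for $q$ so large that $q'\le\min(q_0,a)$.

We repeat the proof of \eqref{distribution} with $|f_0|=w\one_E$. We use $w(P^*)\lesssim w(E_P)$ and the maximal operator $M_w$ of the doubling measure $w\,dx$. This gives
\[
\alpha\,w(E)\lesssim\int(M_w\one_E)^\theta\min(\M,\alpha)\,w\,dx\lesssim w(E)^{1/t'}\,\|\min(\M,\alpha)\|_{L^t(w)}.
\]
So \eqref{distribution} holds for $w\,dx$, and it remains to estimate $\M$ in $L^{p,\infty}(w)$ or $L^p(w)$.

Define $b_i$ by $1/b_i=1/q_i-1/p_i$. If $a$ is close enough to $1$, Theorem B and the reverse H\"older inequality give $\av{v_i^{-1}}{b_i,B}\lesssim\av{v_i^{-1}}{p_i',B}$. By H\"older's inequality and \eqref{Ap},
\[
\M\lesssim\prod_{i=1}^mM_w\big(|f_iv_i|^{p_i}/w\big)^{1/p_i},
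\]
which proves the weak type bound. If all $p_i>1$, then $b_i=a(p_i/a)'$, so the weights $v_i^a$ satisfy \eqref{Ap} with exponents $p_i/a>1$. Theorem B, applied to the functions $|f_i|^a$, proves the strong type bound.
\end{proof}

\end{document}
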